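# Fréchet differentiability of convex functions and Haar null sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoušek and Matoušková constructed equivalent norms on $\ell_2$, and Matoušková on all separable infinite-dimensional superreflexive spaces, that are Fréchet differentiable only on a Gauss null set. We show that this does not extend to all separable spaces, or even to all reflexive ones. On $c_0$, on every isomorphic predual of $\ell_1$ and on Tsirelson's original space, every continuous convex function is Fréchet differentiable almost everywhere with respect to a generic translate of any given measure. In the other direction, every separable infinite-dimensional space has an equivalent norm whose non-differentiability set is not Haar null. We also extend the Matoušek–Matoušková theorem beyond superreflexivity and determine exactly when it holds in Orlicz sequence spaces.

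## 1. Introduction

Throughout, $X$ is a separable infinite-dimensional real Banach space. For a continuous convex $f:X\to\mathbb R$, let $F(f)$ be the $G_\delta$ set of its points of Fréchet differentiability.

A Borel set $E$ is *Haar null* if some Borel probability measure vanishes on all its translates. It is *Gauss null* if every nondegenerate Gaussian measure, centred or not, vanishes on it. Gauss null sets are Haar null, and they coincide with Aronszajn null sets; see [2, Chapter 6].

### Previous results

If $X^*$ is nonseparable, some equivalent norm is nowhere Fréchet differentiable (Leach–Whitfield [6]). If $X^*$ is separable, then $F(f)$ is residual (Asplund [1]). Its complement is moreover $\sigma$-porous (Preiss–Zajíček [16]) and $\Gamma$-null (Lindenstrauss–Preiss [7]). For Haar and Gauss null sets, the best results known to me are these.

* Every nonreflexive $X$ contains a closed convex set with empty interior that contains a translate of every compact set (Matoušková–Stegall [12]). Its distance function fails to be Fréchet differentiable on a set that is not Haar null.
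* There is an equivalent norm $\nu$ with $F(\nu)$ Gauss null on $\ell_2$ (Matoušek–Matoušková [9]), and on every superreflexive $X$ (Matoušková [11]).
* Every $X$ is the union of a $\sigma$-porous set and a Gauss null set (Preiss–Tišer [15]).

These results leave two basic questions, which to my knowledge have remained open.

**Question 1.** Does every $X$, or at least every reflexive $X$, carry a continuous convex function $f$ with $F(f)$ Gauss null, or at least Haar null?

**Question 2.** Is there an $X$ on which every continuous convex function is Fréchet differentiable outside a Haar null set? Such a space would have to be reflexive but not superreflexive.

### New results

We answer both questions negatively. Say that $X$ satisfies **(L)** if there is $c>0$ such that
$$
\sup_{n_1,\dots,n_m}\Big\|\sum_{i=1}^m\lambda_i x^*_{i,n_i}\Big\|\ \ge\ c\sum_{i=1}^m\lambda_i
$$
whenever $m\ge1$, $\lambda_i\ge0$, and $(x^*_{1,n})_n,\dots,(x^*_{m,n})_n$ are normalized weak\* null sequences in $X^*$.

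Let $T$ be the Figiel–Johnson version of Tsirelson's space [3]. It is reflexive, and $T^*$ is Tsirelson's original space.

**Theorem A.** *Suppose that $X^*$ is separable and $X$ satisfies (L). For every continuous convex $f$ and every Borel probability measure $\mu$ on $X$, the set*
$$
\{z\in X:\ \mu(F(f)-z)=1\}
$$
*is residual. In particular, $F(f)$ is never Haar null.*

*The hypotheses hold if $X^*$ embeds isomorphically into $\ell_1$ or $T$, and also if $X$ has summable Szlenk index.*

This covers $c_0$ and its subspaces, $C(K)$ for countable compact $K$, all isomorphic preduals of $\ell_1$, and the reflexive space $T^*$.

**Theorem B.** *Every $X$ has an equivalent norm $\nu$ such that $X\setminus F(\nu)$ contains a translate of every compact set. In particular, $X\setminus F(\nu)$ is not Haar null.*

The next theorem extends [9, 11]. It also shows that some $\ell_1$ behaviour of $X^*$ is necessary in Theorem A.

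**Theorem C.** *Let $(x_k^*)$ be a normalized sequence in $X^*$.*

1. *If, for some $1\le p<\infty$, we have $\sum_k|x_k^*(x)|^p<\infty$ for all $x\in X$, then $X$ has an equivalent norm $\nu$ with $F(\nu)$ Gauss null.*
2. *If $n(t):=\sup_{\|x\|\le1}\#\{k:|x_k^*(x)|>t\}$ is finite for every $t>0$, then $X$ has an equivalent norm $\nu$ with $F(\nu)$ Haar null.*

Part 1 contains the superreflexive case, since normalized basic sequences in a superreflexive space have an upper $\ell_r$ estimate for some $r>1$ [5]. It also applies to $T$, where a unit vector has at most $4/t$ coordinates of modulus greater than $t$. Thus $T$ and $T^*$ behave in opposite ways.

Finally, the Gauss and Haar versions of Question 1 lead to different classes of spaces. Call $X$ *asymptotically $p$-smooth* if it has an equivalent norm and a constant $C$ with the following property. For $\|x\|=1$ and $0<t\le1$, there is a closed finite-codimensional subspace $Y$ such that $\|x+y\|\le1+Ct^p$ for all $y\in tB_Y$.

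**Theorem D.** *Suppose that $X$ is asymptotically $p$-smooth for every $1<p<\infty$. Then for every continuous convex $f$ there is a nondegenerate Gaussian measure $\gamma$ with $\gamma(F(f))=1$.*

For an Orlicz function $M$, let $h_M$ be the separable Orlicz sequence space [8, Section 4.a]. If $M$ vanishes near $0$, then $h_M$ is isomorphic to $c_0$. Otherwise $M$ is called nondegenerate, and its lower index is
$$
\alpha_M=\sup\Big\{p:\ \sup_{0<\lambda,t\le1}\frac{M(\lambda t)}{M(\lambda)t^p}<\infty\Big\}.
$$

**Corollary E.**

1. *A space with a subsymmetric basis has an equivalent norm $\nu$ with $F(\nu)$ Haar null if and only if it is not isomorphic to $c_0$.*
2. *For nondegenerate $M$, the space $h_M$ has an equivalent norm $\nu$ with $F(\nu)$ Gauss null if and only if $\alpha_M<\infty$.*

For example, if $M(t)=e^{-1/t}$ near $0$, then $F(\nu)$ can be Haar null on $h_M$ but can never be Gauss null. I do not obtain a necessary and sufficient condition for arbitrary $X$.

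### The method

The starting point is Ravasini's proof that a closed convex set is Haar null exactly when it is Haar meagre [17]. He treats the norms of the coordinates of an element of $\ell_1(X^*)$ as the masses of a probability measure. One translation that captures a fixed fraction of the mass then gives an $\ell_1$ lower estimate. Convexity turns that fraction into a statement about whole compact sets.

Theorem A runs this correspondence backwards. We use the masses of small pieces of the non-differentiability set as $\ell_1$ coefficients of jumps of the subdifferential. Condition (L) gives one translation that detects a fixed fraction of the total jump. By convexity these contributions cannot cancel, so an average of translates of $f$ also fails to be Fréchet differentiable.

The spaces $c_0$ and $T^*$ also play a special role in [7], where surfaces may be bent rather than just translated. Theorem A does not follow from porosity, since by [15] its analogue for $\sigma$-porous sets is false in every $X$.

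The finite-dimensional volume estimate in Theorem C(1) follows the idea of [9]. A Banach–Saks condition on the dual, related to that in C(2), was used for Haar null convex sets in [10].

## 2. Preliminaries

For continuous convex $f$, put
$$
\Delta f(x,u)=f(x+u)+f(x-u)-2f(x)\ge0,\qquad
\omega_f(x)=\inf_{t>0}\ \sup_{\|u\|\le t}\frac{\Delta f(x,u)}t .
$$
We use the following standard facts [14, Chapter 1].

* The quotient $\Delta f(x,tu)/t$ is nondecreasing in $t>0$.
* The function $f$ is Gâteaux differentiable at $x$ exactly when this quotient tends to $0$ as $t\downarrow0$ for every $u$. A dense set of directions suffices. Such points $x$ are dense, by Mazur's theorem.
* $F(f)=\{\omega_f=0\}$.

If $f$ is $L$-Lipschitz, then $\Delta f(\cdot,u)$ is $4L$-Lipschitz. Hence the sets $\{\omega_f\ge\varepsilon\}$ are closed.

For general $f$ and all large integers $L$, the function $f_L(x)=\inf_y\{f(y)+L\|x-y\|\}$ is finite, convex and $L$-Lipschitz. It agrees with $f$ wherever $f$ has a subgradient of norm at most $L$. Since $f$ is locally Lipschitz,
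$$
F(f)\supset\bigcap_L F(f_L).\tag{1}
$$

**Lemma 1.** *If $(x_n^*)$ is normalized and weak\* null and $Y\subset X$ is a closed finite-codimensional subspace, then $\|x_n^*|_Y\|>1/3$ for some $n$.*

*Proof.* Otherwise there are $y_n^*\in Y^\perp$ with $\|x_n^*-y_n^*\|\le1/3$. Since $Y^\perp$ is finite-dimensional, a subsequence of $(y_n^*)$ converges in norm to some $y^*$, and $\|y^*\|\ge2/3$. Weak\* lower semicontinuity of the norm gives $\|y^*\|\le1/3$, a contradiction. ∎

## 3. Averaging and the proof of Theorem A

Let $f$ be convex and $L$-Lipschitz, and let $\mu$ be a Borel probability measure. Define
$$
g(z)=\int\big(f(z+x)-f(x)\big)\,d\mu(x).\tag{2}
$$
Then $g$ is convex and $L$-Lipschitz, $g(0)=0$, and
$$
\Delta g(z,u)=\int\Delta f(z+x,u)\,d\mu(x).
$$

**Lemma 2.** *Suppose that $g$ is Gâteaux differentiable at $z$, and let $\varepsilon,r>0$. Let $A_1,\dots,A_m$ be disjoint Borel subsets of $\{x:\omega_f(z+x)\ge\varepsilon\}$, each of positive measure and of diameter at most $r$. Then there are normalized weak\* null sequences $(x^*_{i,n})_n$ such that*
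$$
\Delta g(z,u)\ \ge\ \frac\varepsilon3\sum_{i=1}^m\mu(A_i)\,|x^*_{i,n_i}(u)|-5Lr\tag{3}
$$
*for all $u\in X$ and all $n_1,\dots,n_m$.*

*Proof.* For fixed $u$, dominated convergence gives
$$
\int\lim_{t\downarrow0}\frac{\Delta f(z+x,tu)}t\,d\mu(x)=0 .
$$
The integrand is nonnegative. Letting $u$ run through a countable dense set, we see that $f$ is Gâteaux differentiable at $z+x$ for $\mu$-almost every $x$.

Fix $i$, and choose $y\in z+A_i$ at which $f$ has a Gâteaux derivative $y^*$. Put $t_n=r/(2n)$. Since $\omega_f(y)\ge\varepsilon$, there is $h_n$ with $\|h_n\|\le t_n$ and $\Delta f(y,h_n)\ge2\varepsilon t_n/3$. After possibly changing the sign of $h_n$,
$$
f(y+h_n)-f(y)-y^*(h_n)\ge\varepsilon t_n/3 .
$$
Take $y_n^*\in\partial f(y+h_n)$. Since $y_n^*(h_n)\ge f(y+h_n)-f(y)$, we have $\|y_n^*-y^*\|\ge\varepsilon/3$. Also $\|y_n^*\|\le L$, and for every $u$,
$$
f(y+u)\ge f(y+h_n)+y_n^*(u-h_n)\ge f(y)+y_n^*(u)-2Lt_n.\tag{4}
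$$
By (4), every weak\* cluster point of $(y_n^*)$ is a subgradient at $y$, and so equals $y^*$. Therefore
$$
x^*_{i,n}=\frac{y_n^*-y^*}{\|y_n^*-y^*\|}
$$
defines a normalized weak\* null sequence.

Add the inequality $f(y-u)\ge f(y)-y^*(u)$ to (4). Since $\Delta f(y,u)$ is even in $u$, this gives
$$
\Delta f(y,u)\ge\tfrac\varepsilon3|x^*_{i,n}(u)|-Lr .
$$
Since $\Delta f(\cdot,u)$ is $4L$-Lipschitz,
$$
\Delta f(z+x,u)\ge\tfrac\varepsilon3|x^*_{i,n}(u)|-5Lr\qquad(x\in A_i).
$$
Integrate over each $A_i$, and use $\Delta f\ge0$ elsewhere. ∎

**Proof of the first assertion of Theorem A.** By (1), we may assume that $f$ is $L$-Lipschitz. The set $F(g)$ is residual by Asplund's theorem. We show that $\mu(F(f)-z)=1$ for every $z\in F(g)$.

Suppose not. Then for some $\varepsilon>0$ the set $A=\{x:\omega_f(z+x)\ge\varepsilon\}$ has measure $\delta>0$. Given $r>0$, separability gives finitely many disjoint Borel sets $A_i\subset A$, of positive measure and diameter at most $r$, with $\sum_i\mu(A_i)\ge\delta/2$.

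Apply (3), and then (L) with $\lambda_i=\mu(A_i)$. For every $t>0$,
$$
\sup_{\|u\|\le t}\Delta g(z,u)\ \ge\ \frac{\varepsilon t}3\sup_{n_1,\dots,n_m}\Big\|\sum_i\mu(A_i)x^*_{i,n_i}\Big\|-5Lr\ \ge\ \frac{c\varepsilon\delta}6\,t-5Lr .
$$
The constant $c$ does not depend on the number of pieces, so we may let $r\to0$. This gives $\omega_g(z)\ge c\varepsilon\delta/6>0$, contradicting $z\in F(g)$. ∎

**The case where $X^*$ embeds into $\ell_1$ or $T$.** In either target space,
$$
\Big\|\sum_{i=1}^m z_i\Big\|\ge\frac12\sum_{i=1}^m\|z_i\|
$$
whenever $z_1,\dots,z_m$ are successive finite blocks supported after the $m$-th coordinate. Let $J$ be the embedding, with $\|x^*\|\le\|Jx^*\|\le C\|x^*\|$.

Take sequences as in (L). Passing to subsequences, we may assume that each $(Jx^*_{i,n})_n$ converges coordinatewise. Since the sequences are normalized and weak\* null, we may also assume that the differences $d_{i,n}=x^*_{i,n+1}-x^*_{i,n}$ have norm at least $1/2$.

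Each $(Jd_{i,n})_n$ tends to zero coordinatewise. Given $\eta>0$, we can therefore choose $n_1,\dots,n_m$ successively so that the vectors $Jd_{i,n_i}$ lie within $\eta$ of blocks as above. Then
$$
C\Big\|\sum_i\lambda_id_{i,n_i}\Big\|\ge\Big(\frac14-\frac{3\eta}2\Big)\sum_i\lambda_i .
$$
The sum on the left is a difference of two sums of the form appearing in (L). Hence (L) holds with $c=1/(8C)$. Clearly $X^*$ is separable.

**The case of summable Szlenk index.** For weak\* compact $K\subset X^*$, let $s_\varepsilon K$ be what remains after removing all relatively weak\* open subsets of diameter at most $\varepsilon$. Summability means that there is $C$ such that
$$
s_{\varepsilon_1}\cdots s_{\varepsilon_m}B_{X^*}\ne\emptyset\quad\Longrightarrow\quad\sum_i\varepsilon_i\le C .
$$
It implies that $X^*$ is separable, and it holds for subspaces of $c_0$ [4].

We may assume that all $\lambda_i$ are positive. Let $S$ be any number greater than the supremum in (L), and put $\varepsilon_i=\lambda_i/(2S)$. We claim that all the vectors $S^{-1}\sum_{i\le j}\lambda_ix^*_{i,n_i}$ belong to $s_{\varepsilon_{j+1}}\cdots s_{\varepsilon_m}B_{X^*}$.

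For $j=m$, this says that they lie in $B_{X^*}$. Each such vector of length $j-1$ is a weak\* limit of vectors of length $j$ at distance $2\varepsilon_j$ from it. The claim follows by backward induction.

Taking $j=0$ gives $\sum_i\lambda_i\le2CS$. Thus (L) holds with $c=1/(2C)$, which completes the proof of Theorem A. ∎

## 4. Proof of Theorem D

**Step 1.** *If $f$ is convex and Lipschitz and $\mu$ is a probability measure on a $d$-dimensional subspace, then $\mu(F(f)-z)=1$ for residually many $z$.*

By a countable decomposition of $\mu$, we may assume that its support is bounded. Put $p=d+2$, and use a norm witnessing asymptotic $p$-smoothness. After enlarging $C$, the following holds: for every $x\in X$ and $t>0$ there is a closed finite-codimensional $Y$ with
$$
\|x+y\|^p\le\|x\|^p+Ct^p\qquad(y\in tB_Y).\tag{5}
$$
For $t\le\|x\|$ this follows by scaling. For $t>\|x\|$ the left side is at most $(2t)^p$.

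Let $L$ be a Lipschitz constant of $f$. Fix $\varepsilon,\delta>0$ and put $N=\{\omega_f\ge\varepsilon\}$. Since $N$ is closed, so is $\{z:\mu(N-z)\ge\delta\}$. It suffices to show that this set has empty interior. Suppose that it contains a ball. Translating $f$, we may take the ball to be $RB_X$.

Define $g$ by (2). Choose $K>0$ with $Ls-Ks^p\le-1$ for all $s\ge R$, and put
$$
\psi(z)=g(z)-K\|z\|^p .
$$
Then $\psi$ is continuous and bounded above, and $\psi(0)=0$. Given $0<r<1$, Mazur's theorem gives a point $z$ of Gâteaux differentiability of $g$ with $\psi(z)>\sup\psi-r$. Necessarily $\|z\|<R$, and for every $u$,
$$
\Delta g(z,u)\le2r+K\big(\|z+u\|^p+\|z-u\|^p-2\|z\|^p\big).\tag{6}
$$

Up to a $\mu$-null set, partition $N-z$ into $m\le C_1r^{-d}$ Borel sets of positive measure and diameter at most $r$. Here $C_1$ does not depend on $r$ or $z$. Let $(x^*_{i,n})_n$ be the sequences given by Lemma 2. Put $t=\Lambda r$, where $\Lambda=9(5L+3)/(\varepsilon\delta)$.

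We choose indices $n_i$ and vectors $u_i$ recursively. Write $s_0=0$ and $s_i=u_1+\dots+u_i$. Take a closed finite-codimensional $Y_i$ that lies in $\ker x^*_{j,n_j}$ for all $j<i$ and satisfies (5) at both points $z\pm s_{i-1}$. By Lemma 1, there are $n_i$ and $u_i\in tB_{Y_i}$ with $|x^*_{i,n_i}(u_i)|\ge t/3$. Choose the sign of $u_i$ so that $|x^*_{i,n_i}(s_i)|\ge t/3$.

For $u=s_m$ we then have
$$
|x^*_{i,n_i}(u)|\ge t/3\quad(i\le m),\qquad\|z\pm u\|^p\le\|z\|^p+Cmt^p .
$$
Combining (3) and (6) gives
$$
3r=\frac{\varepsilon\delta t}9-5Lr\le\Delta g(z,u)\le2r+2KCC_1\Lambda^pr^2 .
$$
This is false for small $r$, which proves Step 1.

**Step 2.** For $e=(e_0,e_1,\dots)\in\ell_1(X)$, let $\gamma_e$ be the law of $e_0+\sum_{i\ge1}\xi_ie_i$, where the $\xi_i$ are independent standard Gaussian variables. This random vector depends continuously on $e$ in $L_1$. Hence $e\mapsto\gamma_e(N)$ is upper semicontinuous for every closed $N$.

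Let $N$ be one of the countably many closed sets $\{\omega_{f_L}\ge1/j\}$. By (1), these sets cover $X\setminus F(f)$. The set $\{e:\gamma_e(N)=0\}$ is $G_\delta$. It is also dense: approximate $e$ by a finitely supported sequence, and then perturb $e_0$ using Step 1.

For fixed $x\in X$ and $\eta>0$, the condition $\operatorname{dist}(x,\operatorname{span}_{i\ge1}e_i)<\eta$ is open and dense in $\ell_1(X)$. So for residually many $e$ this span is dense, which means that $\gamma_e$ is nondegenerate. Baire's theorem now gives a nondegenerate $\gamma_e$ with $\gamma_e(F(f))=1$. ∎

## 5. A construction of norms and the proof of Theorem B

All our examples come from one lemma.

**Lemma 3.** *Let $q$ be a continuous seminorm on $X$. Let $q_k\le q$ be seminorms with $\limsup_kq_k(x)=q(x)$ for all $x$. Let $(x_k^*)$ be a bounded sequence with $\|x_k^*\|\ge1$, and put*
$$
H_k=\{x:\ |x_k^*(x)|>q(x)-q_k(x)\}.
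$$
*Then there is an equivalent norm $\nu$ such that every point of $F(\nu)$ belongs to infinitely many $H_k$.*

*Proof.* Put
$$
\rho_j=\sup_{k\ge j}\,(q_k+|x_k^*|),\qquad\nu=\|\cdot\|+\sum_{j\ge1}2^{-j}\rho_j .
$$
The seminorms $\rho_j$ are uniformly bounded on $B_X$, so $\nu$ is an equivalent norm.

Suppose that $x\notin H_k$ for all $k\ge j$. Then $\rho_j(x)\le q(x)$. For $k\ge j$ and $u\in X$, the triangle inequality gives
$$
\Delta\rho_j(x,u)\ge2q_k(x)+2|x_k^*(u)|-2q(x).
$$
Take the supremum over $\|u\|\le t$ and then the upper limit in $k$. This yields $\omega_{\rho_j}(x)\ge2$. Since $\Delta\nu\ge2^{-j}\Delta\rho_j$, we conclude that $x\notin F(\nu)$. ∎

**Proof of Theorem B.** By Ovsepian–Pełczyński [13], $X$ has a biorthogonal system whose vectors are normalized and have dense span, and whose functionals are uniformly bounded. These functionals have norm at least $1$ and tend to zero uniformly on compact sets. Index the system as $(e_{j,i},e^*_{j,i})$, with $j\ge0$ and $i\ge1$. Apply Lemma 3 with
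$$
x_k^*=e^*_{0,k},\qquad q(x)=\sum_{j\ge1}2^{-j}\sup_i|e^*_{j,i}(x)|,\qquad q_k(x)=\sum_{j\ge1}2^{-j}\max_{i\le k}|e^*_{j,i}(x)| .
$$

Let $K$ be compact. Choose $1\le j_1<j_2<\cdots$, and then $k_1<k_2<\cdots$, so that for all $x\in K$,
$$
\sup_i|e^*_{j_m,i}(x)|\le2^{-m},\qquad|x_k^*(x)|\le2^{-j_m-m}\quad(k\ge k_m).
$$
Put
$$
z=3\sum_{m\ge1}2^{-m}e_{j_m,k_{m+1}} .
$$
Let $y=z+x$ with $x\in K$, and let $k_m\le k<k_{m+1}$. Then
$$
\max_{i\le k}|e^*_{j_m,i}(y)|\le2^{-m},\qquad|e^*_{j_m,k_{m+1}}(y)|\ge2\cdot2^{-m}.
$$
Since $x_k^*(z)=0$, it follows that
$$
q(y)-q_k(y)\ge2^{-j_m-m}\ge|x_k^*(y)| .
$$
Thus $y\notin H_k$ for all $k\ge k_1$, and so $z+K\subset X\setminus F(\nu)$.

Every Borel probability measure on $X$ gives positive mass to some compact set. Hence $X\setminus F(\nu)$ is not Haar null. ∎

## 6. Proof of Theorem C

### Part 1

By uniform boundedness, $\sum_k|x_k^*(x)|^p\le C\|x\|^p$. Choose an integer $d\ge4p+1$, a bounded linear surjection $\Phi$ from $X$ onto Euclidean $\mathbb R^d$, and a dense sequence $(\theta_k)$ in the unit sphere of $\mathbb R^d$. Apply Lemma 3 with
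$$
q(x)=|\Phi x|,\qquad q_k(x)=|\langle\theta_k,\Phi x\rangle| .
$$

Let $\gamma$ be a nondegenerate Gaussian measure, and put $\sigma_k=\|x_k^*\|_{L_{2p}(\gamma)}$. The $L_p$ and $L_{2p}$ norms are uniformly equivalent on real Gaussian variables, centred or not. Also $\int\|x\|^p\,d\gamma<\infty$ by Fernique's theorem. Hence $\sum_k\sigma_k^p<\infty$. Markov's inequality gives
$$
\gamma\{|x_k^*|>\sigma_k^{1/2}\}\le\sigma_k^p .
$$

Fix $R>0$. If $x\in H_k$, $q(x)\le R$ and $|x_k^*(x)|\le\sigma_k^{1/2}$, then
$$
\operatorname{dist}(\Phi x,\mathbb R\theta_k)^2=q(x)^2-q_k(x)^2\le2R\sigma_k^{1/2}.
$$
So $\Phi x$ lies in a cylinder of length $2R$ and radius $(2R)^{1/2}\sigma_k^{1/4}$. Its volume is $O(\sigma_k^{(d-1)/4})=O(\sigma_k^p)$. The image of $\gamma$ under $\Phi$ has a bounded density, and therefore
$$
\sum_k\gamma\big(H_k\cap\{q\le R\}\big)<\infty .
$$
Applying the Borel–Cantelli lemma for each integer $R$ gives $\gamma(F(\nu))=0$. ∎

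### Part 2

The hypothesis implies that $(x_k^*)$ is weak\* null. Write $|x|_\infty=\sup_k|x_k^*(x)|$, and fix $\varphi\in X^*$ of norm one.

**Step 1: a convex function.** Define
$$
\Psi(s)=\sum_{l\ge1}\frac{2^{-l}}{l^2\,(1+n(l^{-2}))}\,\big(|s|-1/l\big)_+^2,\qquad h(x)=\sum_k\Psi(x_k^*(x)).
$$
The contribution of the $l$-th term to $h$ is bounded on every ball, and is at most $2^{-l}$ on $lB_X$. Thus the convex function $h$ is bounded, and hence Lipschitz, on bounded sets.

The function $\Psi$ is continuous and strictly convex, so it is uniformly convex on compact intervals. Consequently, for all $R,\eta>0$,
$$
\inf\Big\{h(x)+h(y)-2h\Big(\frac{x+y}2\Big):\ \|x\|,\|y\|\le R,\ |x-y|_\infty\ge\eta\Big\}>0.\tag{7}
$$

**Step 2: a seminorm.** For integers $R\ge2$, let $P_R=\{\varphi=1\}\cap RB_X$. On $P_R$, the function $h$ is the supremum of its supporting affine functions at points of $P_R$. An affine function $a+b$, with $a\in X^*$ and $b\in\mathbb R$, agrees there with the functional $a+b\varphi$. Hence $h=\sup_{w\in W_R}w$ on $P_R$, for some bounded set $W_R\subset X^*$.

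For large enough $C_R$, the continuous seminorm
$$
\pi_R=\sup_{w\in W_R}|w+C_R\varphi|
$$
equals $h+C_R$ on $P_R$. Put $q=\sum_Rc_R\pi_R$, where the $c_R>0$ are small enough to make $q$ a continuous seminorm. For $x,y\in P_R$,
$$
q(x)+q(y)-q(x+y)\ge c_R\Big(h(x)+h(y)-2h\Big(\frac{x+y}2\Big)\Big).
$$
By (7) and homogeneity, there are positive numbers $\tau_l$, strictly decreasing to $0$, such that
$$
q(x)+q(y)-q(x+y)\ge2\tau_l\tag{8}
$$
whenever
$$
\|x\|,\|y\|\le l,\qquad\varphi(x)=\varphi(y),\qquad|\varphi(x)|\ge1/l,\qquad|x-y|_\infty\ge2^{-l}/3 .
$$

**Step 3: a measure.** By Lemma 1, choose recursively indices $k_i$ and vectors
$$
v_i\in B_X\cap\ker\varphi\cap\bigcap_{j<i}\ker x^*_{k_j}
$$
with $|x^*_{k_i}(v_i)|\ge1/3$. Then $|v_i-v_j|_\infty\ge1/3$ for $i\ne j$. Put
$$
N_l=2^l\Big(l+n\Big(\frac{\tau_{l+1}}{2l}\Big)\Big).
$$
Let $\mu$ be the law of $\sum_{l\ge1}2^{-l}v_{I_l}$, where the $I_l$ are independent and $I_l$ is uniform on $\{1,\dots,N_l\}$. Its support $K$ is a compact subset of $B_X\cap\ker\varphi$.

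Let $\varphi(z)\ne0$ and $l\ge l_0(z):=\max\{\|z\|+1,\,1/|\varphi(z)|\}$. We claim that for every $a\in X^*$ with $|a|\le q$,
$$
\mu\{x:\ q(z+x)-|a(z+x)|<\tau_l\}\le2/N_l.\tag{9}
$$
Indeed, any two points $y,y'$ of $\{q-a<\tau_l\}$ satisfy
$$
q(y)+q(y')-q(y+y')\le q(y)+q(y')-a(y+y')<2\tau_l .
$$
Fix all the indices except $I_l$. By (8), at most one value of $I_l$ puts $z+x$ in $\{q-a<\tau_l\}$. The same holds for $-a$, which proves (9).

**Step 4: the norm.** Let $(a_k)$ list a countable weak\* dense subset of $\{a\in X^*:|a|\le q\}$, with each element repeated infinitely often. By the Hahn–Banach theorem, $\limsup_k|a_k|=q$. Choose a subsequence $(y_k^*)$ of $(x_k^*)$ with $\sup_K|y_k^*|\le\tau_k/2$. Apply Lemma 3 to $q$, $q_k=|a_k|$ and $(y_k^*)$.

Fix $z\notin\ker\varphi$, and put $t_k=|y_k^*(z)|+\tau_k/2$. If $x\in K$ and $z+x\in H_k$, then
$$
q(z+x)-|a_k(z+x)|<t_k .
$$
Since $0<t_k\to0$, all but finitely many $k$ satisfy $\tau_{l+1}<t_k\le\tau_l$ for some $l\ge l_0(z)$. For such $k$, (9) gives $\mu(H_k-z)\le2/N_l$.

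For a given $l$, each such $k$ satisfies either $k\le l$ or $|y_k^*(z)|>\tau_{l+1}/2$. Since $\|z\|\le l$, there are at most $2^{-l}N_l$ of them. Hence $\sum_k\mu(H_k-z)<\infty$, and the Borel–Cantelli lemma gives $\mu(F(\nu)-z)=0$.

For $z\in\ker\varphi$, we have $z+K\subset\ker\varphi$. Thus $\mu$ vanishes on every translate of $F(\nu)\setminus\ker\varphi$. The hyperplane $\ker\varphi$ is also Haar null, and Haar null sets form a $\sigma$-ideal. Therefore $F(\nu)$ is Haar null. ∎

## 7. Proof of Corollary E

**Part 1.** Let $(e_k)$ be a normalized subsymmetric basis, and put $b_m=\|e_1+\dots+e_m\|$. If $(b_m)$ is bounded, unconditionality makes the basis equivalent to that of $c_0$.

Otherwise $b_m\to\infty$. If $x\in B_X$ has $m$ coordinates of modulus greater than $t$, subsymmetry gives $tb_m\le C$, where $C$ depends only on the basis. So Theorem C(2) applies to the normalized coordinate functionals.

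Conversely, Theorem A applies to every space isomorphic to $c_0$.

**Part 2.** Normalize $M(1)=1$ and use the Luxemburg norm.

*Suppose that $\alpha_M=\infty$.* Fix $p>1$ and $C$ with $M(\lambda t)\le Ct^pM(\lambda)$ for $0<\lambda,t\le1$. Given $\|x\|=1$ and $0<t\le1$, choose a finite truncation $x'$ of $x$ with $\|x-x'\|\le t^p$.

If $y$ is supported after $x'$ and $\|y\|\le t$, then $|y_i|/t\le1$ for all $i$, and
$$
\sum_iM(|x'_i+y_i|)\le1+Ct^p\sum_iM(|y_i|/t)\le1+Ct^p .
$$
By convexity of $M$, $\|x'+y\|\le1+Ct^p$. Hence $\|x+y\|\le1+(C+1)t^p$, and Theorem D applies.

*Suppose that $\alpha_M<p<\infty$.* Put $Q(s)=M(s)/s^p$. For each $k\ge1$ there are $0<a<b\le1$ with $Q(a)\ge2^{kp}Q(b)$. Let $\lambda_k$ minimize $Q$ on $[a,b]$. Since $M$ is increasing,
$$
2^{kp}\le Q(a)/Q(\lambda_k)\le(\lambda_k/a)^p .
$$
Thus $a\le2^{-k}\lambda_k$, and minimality gives
$$
M(\lambda_kt)\ge t^pM(\lambda_k)\qquad(2^{-k}\le t\le1).\tag{10}
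$$

Choose disjoint finite sets $E_k\subset\mathbb N$ with $1\le|E_k|M(\lambda_k)\le2$, and define
$$
y_k^*(x)=\frac1{\lambda_k|E_k|}\sum_{i\in E_k}x_i .
$$
Testing on $\frac12\lambda_k1_{E_k}$ shows that $\|y_k^*\|\ge1/2$. For $\|x\|\le1$, Jensen's inequality gives
$$
|E_k|\,M\big(\lambda_k|y_k^*(x)|\big)\le s_k:=\sum_{i\in E_k}M(|x_i|),\qquad\sum_ks_k\le1 .
$$
It follows that $|y_k^*(x)|\le1$. Then (10) gives $|y_k^*(x)|^p\le2^{-kp}+s_k$. Theorem C(1) therefore applies to the functionals $y_k^*/\|y_k^*\|$. ∎
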